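\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\defeq}{\triangleq}

\begin{document}

\title{Random Cuts and the Approximate Capacity of\\ the Gaussian $N$-Relay Diamond Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian diamond network, $N$ parallel relays connect a source to a destination. Niesen and Diggavi showed that, if the network is symmetric, bursty amplify-and-forward comes within $1.8$ bits and within a factor $14$ of capacity, whatever the channel gains and the number of relays. Their converse optimizes the cut-set bound over the covariance matrix of the relay signals.

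We give a short proof of this theorem, with the gaps reduced to $1$ bit and a factor $4.33$. The converse reveals a random sample of the relays to the destination and uses the sample to predict the received signal. One variance computation then replaces the optimization over covariance matrices. The computation does not use symmetry, and it also shows that bursty amplify-and-forward is within a factor $5.78$ of the capacity of every asymmetric diamond network, in place of the earlier factor $O(\log^4(N))$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Relays that overhear the same transmission can make their signals add coherently at a receiver. The diamond network of Schein and Gallager \cite{schein00,schein01} isolates this effect. A source broadcasts to $N$ relays, and the relays share a multiple-access channel to the destination. We study the Gaussian version, which is called symmetric if all first-hop gains are equal and all second-hop gains are equal.

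The capacity of this network is not known in general. Schein \cite{schein01} analyzed several schemes for two relays, among them bursty amplify-and-forward, and Gastpar and Vetterli \cite{gastpar05} found regimes in which amplify-and-forward is optimal as $N\to\infty$. Approximations for arbitrary relay networks \cite{avestimehr11,lim11} determine the capacity to within $O(N)$ bits and to within a factor $O(N^2)$. For diamond networks, the additive gap was later lowered to $O(\log(N))$ bits \cite{chern14,sengupta12}, and combined additive and multiplicative approximations were given in \cite{nazaroglu14}. All of these gaps grow with $N$.

Niesen and Diggavi \cite{niesen13} removed the dependence on $N$ for symmetric networks. They proved that bursty amplify-and-forward is simultaneously within $1.8$ bits and within a factor $14$ of capacity. For asymmetric networks, they obtained a factor $O(\log^4(N))$ by grouping relays with similar gains. The difficulty lies in their converse. As they show, it is not enough to maximize the value of each cut separately. They therefore reduce the cut-set bound to a max-min problem over covariance matrices, symmetrize it using the concavity and monotonicity of generalized Schur complements, and evaluate the result, including its singular cases. The gaps then follow from a comparison in five parameter regimes. Later work has quoted this bound \cite{parvaresh12} or carried the same method over to two layers of relays \cite{thakor16}. We know of no earlier proof that avoids the covariance calculation.

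This paper gives such a proof. We fix the code first and then draw the cut at random, placing each relay on the destination side with probability $p$. The sum of the sampled relay signals, divided by $p$, is an unbiased estimate of the sum of all of them. Its error has power at most $N(1-p)/p$, \emph{however the signals are correlated}. This is all we need to know about the relays. A suitable $p$ bounds capacity directly in terms of the rate of the scheme, so the five regimes are not needed either. We obtain gaps of $1$ bit and a factor $4.33$. Letting $p$ depend on the relay gives a factor $5.78$ for all asymmetric networks.

Several ingredients are borrowed. From \cite{niesen13} we take the splitting of a cut into a broadcast term and a multiple-access term, and the idea of subtracting an estimate from the received signal in the second term. The estimator there is the minimum mean-square error one. Ours is the Horvitz--Thompson estimator from survey sampling \cite{horvitz52}, and its analysis is the second-moment argument known as Maurey's empirical method \cite{pisier81}. Averaging over cuts takes the place of the averaging over permuted covariance matrices in \cite{niesen13,thomas87}. In the asymmetric case, our amplification factors have the clipped form found by Jing and Jafarkhani \cite{jing09}. No result of these papers is assumed in the proofs.

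Section~\ref{sec:problem} describes the model and the scheme. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} concludes.

\section{Problem Statement}
\label{sec:problem}

We use the model of \cite{niesen13}. Bold letters denote vectors in $\mathbb{R}^T$, where $T$ is the block length, and $[N]\defeq\{1,\ldots,N\}$. The source maps a uniformly distributed message $W\in\{1,\ldots,M\}$ to a codeword $\bm{X}$. Relay $n\in[N]$ receives $\bm{Y}_n$ and sends an arbitrary function $\bm{X}_n$ of $\bm{Y}_n$. The destination estimates $W$ from $\bm{Y}$. Here
\begin{equation*}
    \bm{Y}_n \defeq \sqrt{g_n}\,\bm{X}+\bm{Z}_n,
    \qquad
    \bm{Y} \defeq \sum_{n=1}^N\sqrt{h_n}\,\bm{X}_n+\bm{Z}.
\end{equation*}
The gains $g_n,h_n>0$ are fixed and known to all nodes. The entries of $\bm{Z},\bm{Z}_1,\ldots,\bm{Z}_N$ are independent standard Gaussians, independent of $W$. The power constraints are $\E\|\bm{X}\|^2\le T$ and $\E\|\bm{X}_n\|^2\le T$ for all $n$. The \emph{capacity} $C$ is the supremum of the rates $\log(M)/T$ attainable with vanishing error probability as $T\to\infty$. The network is \emph{symmetric} if $g_n=g$ and $h_n=h$ for all $n$.

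In \emph{bursty amplify-and-forward} \cite{schein01} with \emph{duty cycle} $\delta\in(0,1]$, the nodes are active for a fraction $\delta$ of the time and may then use power $1/\delta$. While active, relay $n$ multiplies its observation by $\alpha_n\ge0$. Its power constraint reads $\alpha_n^2(1+g_n/\delta)\le 1/\delta$, that is, $\alpha_n^2\le 1/(\delta+g_n)$. The destination sees a scalar Gaussian channel with signal power $(\sum_n\alpha_n\sqrt{g_nh_n})^2/\delta$ and noise power $1+\sum_n\alpha_n^2h_n$. With the best amplification factors, the scheme thus achieves the rate
\begin{equation}
    \label{eq:rate}
    R_\delta \defeq \frac{\delta}{2}\log\Big(1+\frac{F_\delta}{\delta}\Big),
    \qquad\text{where}\qquad
    F_\delta \defeq \max_{0\le\alpha_n\le(\delta+g_n)^{-1/2}}
    \frac{\big(\sum_n\alpha_n\sqrt{g_nh_n}\big)^2}{1+\sum_n\alpha_n^2h_n}.
\end{equation}
In a symmetric network, the Cauchy--Schwarz inequality bounds the last ratio by $Ngha/(1+ha)$ with $a=\sum_n\alpha_n^2$. Hence full power at all relays is optimal, and
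\begin{equation}
    \label{eq:F}
    F_\delta=\frac{N^2gh}{\delta+g+Nh}.
\end{equation}

We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $\Hd$ for differential entropy. From information theory we use the chain rule, Fano's inequality, the scalar Gaussian channel, and the bound $\Hd(\bm{V})\le\frac{T}{2}\log(2\pi e\sigma^2)$ for $\E\|\bm{V}\|^2\le T\sigma^2$; see \cite{cover91}.

\section{Main Results}
\label{sec:main}

Section~\ref{sec:main_symmetric} treats symmetric networks, and Section~\ref{sec:main_asymmetric} treats arbitrary gains. All statements hold for every $N\ge1$.

\subsection{Symmetric Diamond Networks}
\label{sec:main_symmetric}

The quantity $F_\delta$ that determines the rate of the scheme also bounds capacity from above.

\begin{theorem}
    \label{thm:converse}
    For every symmetric diamond network and every $\delta\in(0,1]$,
    \begin{equation*}
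        C\le\tfrac12\log(1+2F_\delta)+\tfrac12\log(1+\delta).
    \end{equation*}
\end{theorem}

Theorem~\ref{thm:converse} is proved in Section~\ref{sec:proofs_converse}. Two choices of $\delta$ give the approximation theorem of \cite{niesen13}, with $1.8$ replaced by $1$ and $14$ replaced by $4.33$.

\begin{corollary}
    \label{thm:approx}
    For every symmetric diamond network, some duty cycle $\delta^\star\in(0,1]$ maximizes $R_\delta$, and
    \begin{equation*}
        C-R_{\delta^\star}\le C-R_1\le 1\text{ bit},
        \qquad
        \frac{C}{R_{\delta^\star}}\le\frac{3}{\ln(2)}<4.33.
    \end{equation*}
\end{corollary}

The proof is in Section~\ref{sec:proofs_approx}. In \cite{niesen13}, the approximation is deduced from closed-form bounds in five regimes. We do not need these bounds, but they follow quickly as well.

\begin{proposition}
    \label{thm:regimes}
    Let $\mu\defeq\max\{g,Nh\}$ and $\kappa\defeq\frac12\ln(4/3)$. Every symmetric diamond network satisfies the following bounds.
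    \begin{equation*}
        \renewcommand{\arraystretch}{1.4}
        \begin{array}{cl|l|l}
            & \text{Regime} & R_{\delta^\star}\text{ is at least} & C\text{ is at most}\\ \hline
            1 & \mu\ge1
              & \frac12\log(1+\frac13N\min\{g,Nh\}) & \frac12\log(1+N\min\{g,Nh\})\\
            2 & \mu<1,\ g\le h
              & \kappa\log(1+Ng) & \frac12\log(1+Ng)\\
            3 & \mu<1,\ h<g<N^2h,\ N\sqrt{gh}\ge1
              & \frac12\log(1+\frac13N^2gh) & \frac12\log(1+N^2gh)+\frac12\\
            4 & \mu<1,\ h<g<N^2h,\ N\sqrt{gh}<1
              & \kappa\log(1+N\sqrt{gh}) & \log(1+N\sqrt{gh})\\
            5 & \mu<1,\ g\ge N^2h
              & \kappa\log(1+N^2h) & \frac12\log(1+N^2h)
        \end{array}
    \end{equation*}
\end{proposition}

These are Theorems~1 and~2 of \cite{niesen13}, except that the upper bounds in regimes 3 and 4 are slightly tighter here. The proof is in Section~\ref{sec:proofs_regimes}.

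\subsection{Asymmetric Diamond Networks}
\label{sec:main_asymmetric}

With arbitrary gains, amplify-and-forward can be an unbounded number of bits from capacity, already for two relays \cite{avestimehr11,nazaroglu14}. The multiplicative guarantee, however, does not require symmetry.

\begin{theorem}
    \label{thm:asymmetric}
    For every diamond network,
    \begin{equation*}
        \frac{C}{\sup_{\delta\in(0,1]}R_\delta}\le\frac{4}{\ln(2)}<5.78.
    \end{equation*}
\end{theorem}

This replaces the factor $O(\log^4(N))$ of \cite{niesen13} by a constant. The proof, in Section~\ref{sec:proofs_asymmetric}, reads the sampling probabilities off a good choice of amplification factors.

\section{Proofs}
\label{sec:proofs}

Sections~\ref{sec:proofs_converse} and~\ref{sec:proofs_approx} form the complete proof of the approximation for symmetric networks. Sections~\ref{sec:proofs_regimes} and~\ref{sec:proofs_asymmetric} prove the two additional results.

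\subsection{Proof of Theorem~\ref{thm:converse} (Upper Bound for Symmetric Networks)}
\label{sec:proofs_converse}

All our upper bounds come from one lemma. We state it for arbitrary gains, since its proof is no shorter for equal ones.

\begin{lemma}
    \label{thm:cut}
    For every diamond network and all $p_1,\ldots,p_N\in[0,1]$,
    \begin{equation*}
        C\le\tfrac12\log\Big(1+\sum_{n=1}^Np_ng_n\Big)+\tfrac12\log(1+D),
    \end{equation*}
    where
    \begin{equation*}
        D\defeq\Big(\sum_{n:\,p_n=0}\sqrt{h_n}\Big)^2+\sum_{n:\,p_n>0}\frac{1-p_n}{p_n}\,h_n.
    \end{equation*}
\end{lemma}

\begin{IEEEproof}
    Fix a code. Draw a set $A\subset[N]$, independently of the message and the noises, by including each $n$ independently with probability $p_n$. Write $\bm{Y}_A\defeq(\bm{Y}_n)_{n\in A}$. By the chain rule and $I(W;A)=0$,
    \begin{equation}
        \label{eq:split}
        I(W;\bm{Y})\le I(W;A,\bm{Y}_A,\bm{Y})
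        =I(W;\bm{Y}_A\mid A)+I(W;\bm{Y}\mid A,\bm{Y}_A).
    \end{equation}

    Given $A$, the sufficient statistic $\sum_{n\in A}\sqrt{g_n}\,\bm{Y}_n$ is the output of a Gaussian channel with input $\bm{X}$ and signal-to-noise ratio at most $\sum_{n\in A}g_n$. Together with Jensen's inequality, this gives
    \begin{equation}
        \label{eq:first}
        I(W;\bm{Y}_A\mid A)
        \le\tfrac{T}{2}\,\E\log\Big(1+\sum_{n\in A}g_n\Big)
        \le\tfrac{T}{2}\log\Big(1+\sum_{n=1}^Np_ng_n\Big).
    \end{equation}

    For the other term, consider the estimate $\hat{\bm{Y}}\defeq\sum_{n\in A}\sqrt{h_n}\,\bm{X}_n/p_n$, which is a function of $(A,\bm{Y}_A)$. Its error is
    \begin{equation*}
        \bm{Y}-\hat{\bm{Y}}
        =\bm{Z}+\sum_{n:\,p_n=0}\sqrt{h_n}\,\bm{X}_n+\sum_{n:\,p_n>0}\xi_n\sqrt{h_n}\,\bm{X}_n,
        \qquad
        \xi_n\defeq1-\frac{\mathbf{1}\{n\in A\}}{p_n}.
    \end{equation*}
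    Each $\xi_n$ has mean zero and variance $(1-p_n)/p_n$. The $\xi_n$ and $\bm{Z}$ are independent of one another and of $(\bm{X}_1,\ldots,\bm{X}_N)$, so every cross term involving one of them has mean zero. Bounding the first sum by the triangle inequality and using the power constraints, we get $\E\|\bm{Y}-\hat{\bm{Y}}\|^2\le T(1+D)$. Since conditioning reduces entropy,
    \begin{align}
        I(W;\bm{Y}\mid A,\bm{Y}_A)
        &\le\Hd(\bm{Y}-\hat{\bm{Y}})-\Hd(\bm{Y}\mid W,A,\bm{Y}_1,\ldots,\bm{Y}_N)\nonumber\\
        &=\Hd(\bm{Y}-\hat{\bm{Y}})-\Hd(\bm{Z})\nonumber\\
        &\le\tfrac{T}{2}\log(1+D).
        \label{eq:second}
    \end{align}
    Substitute \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:split} and apply Fano's inequality.
\end{IEEEproof}

If all $p_n\in\{0,1\}$, the lemma is the usual bound for a fixed cut, in which the relays on the source side may add up coherently. The gain comes from fractional $p_n$. Such relays contribute to $D$ only incoherently, because any signal they have in common also shows up in the sample.

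We turn to Theorem~\ref{thm:converse}. In a symmetric network, setting all $p_n=0$ gives
\begin{equation}
    \label{eq:mac}
    C\le\tfrac12\log(1+N^2h),
\end{equation}
and setting all $p_n=p\in(0,1]$ gives
\begin{equation}
    \label{eq:p}
    C\le\tfrac12\log(1+pNg)+\tfrac12\log\Big(1+\frac{1-p}{p}Nh\Big).
\end{equation}
If $g\ge\delta+Nh$, then $N^2h\le2F_\delta$ by \eqref{eq:F}, and \eqref{eq:mac} implies the theorem. Otherwise, use \eqref{eq:p} with $p=Nh/(\delta+Nh)$, for which
\begin{equation*}
    pNg=\frac{N^2gh}{\delta+Nh}\le2F_\delta
    \qquad\text{and}\qquad
    \frac{1-p}{p}Nh=\delta.
\end{equation*}
\hfill\IEEEQED

\subsection{Proof of Corollary~\ref{thm:approx} (Capacity Approximation for Symmetric Networks)}
\label{sec:proofs_approx}

By \eqref{eq:rate} and \eqref{eq:F}, $R_\delta$ is positive and continuous on $(0,1]$ and tends to zero as $\delta\to0$. It therefore attains its maximum $R\defeq R_{\delta^\star}>0$. Theorem~\ref{thm:converse} with $\delta=1$ gives the additive gap,
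\begin{equation*}
    C\le\tfrac12\log(1+F_1)+1=R_1+1\le R+1.
\end{equation*}
If $R>1/2$, this also gives $C\le3R\le 3R/\ln(2)$. If $R\le1/2$, take $\delta=2R$. Then $R_\delta\le\delta/2$, which by \eqref{eq:rate} means $F_\delta\le\delta$. Theorem~\ref{thm:converse} now yields
\begin{equation*}
    C\le\tfrac12\log(1+2\delta)+\tfrac12\log(1+\delta)
    \le\frac{3\delta}{2\ln(2)}=\frac{3R}{\ln(2)}.
\end{equation*}
\hfill\IEEEQED

\subsection{Proof of Proposition~\ref{thm:regimes} (Closed-Form Bounds for Symmetric Networks)}
\label{sec:proofs_regimes}

The upper bounds in regimes 1, 2, and 5 follow from \eqref{eq:mac} and from \eqref{eq:p} with $p=1$. For regime 3, use \eqref{eq:p} with $p=Nh/(1+Nh)$, and for regime 4 use it with $p=\sqrt{h/g}$.

For the lower bounds in regimes 1 and 3, take $\delta=1$. The denominator in \eqref{eq:F} is then at most $3\mu$ and at most $3$, respectively. In regimes 2, 4, and 5, take
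\begin{equation*}
    \delta=\min\big\{Ng,\ N\sqrt{gh},\ N^2h\big\}.
\end{equation*}
The minimum is attained by the first, second, and third entry, respectively, and it is less than one in each case. Each of $\delta^2$, $\delta g$, and $\delta Nh$ is at most $N^2gh$, so $F_\delta/\delta\ge1/3$. Hence $R_\delta\ge\frac{\delta}{2}\log(4/3)\ge\kappa\log(1+\delta)$.
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:asymmetric} (Capacity Approximation for Asymmetric Networks)}
\label{sec:proofs_asymmetric}

Fix $\delta\in(0,1]$ and let $F\defeq\max\{\delta,F_\delta\}$. We first show that
\begin{equation}
    \label{eq:general}
    C\le\log(1+2F).
\end{equation}
Define
\begin{equation*}
    q_n\defeq\min\bigg\{1,\sqrt{\frac{2Fh_n}{g_n(\delta+g_n)}}\bigg\},
    \qquad
    G\defeq\sum_{n=1}^Nq_ng_n.
\end{equation*}
The amplification factors $\alpha_n\defeq q_n\sqrt{g_n/(2Fh_n)}$ are admissible in \eqref{eq:rate}. They satisfy $\sum_n\alpha_n\sqrt{g_nh_n}=G/\sqrt{2F}$ and, because $q_n\le1$, also $\sum_n\alpha_n^2h_n\le G/(2F)$. Thus $F\ge F_\delta\ge G^2/(2F+G)$. This rearranges to $(G-2F)(G+F)\le0$, so
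\begin{equation}
    \label{eq:G}
    G\le2F.
\end{equation}

Let $S\defeq\{n:q_n<1,\ g_n>\delta\}$ and $G_S\defeq\sum_{n\in S}q_ng_n$. We apply Lemma~\ref{thm:cut} with $p_n=0$ for $n\in S$ and $p_n=q_n$ for $n\notin S$, so that $\sum_np_ng_n=G-G_S$. To bound $D$, note that
\begin{equation*}
    h_n=\frac{q_n^2g_n(\delta+g_n)}{2F}\qquad\text{whenever }q_n<1.
\end{equation*}
For $n\in S$, this gives $\sqrt{h_n}\le q_ng_n/\sqrt{F}$. By \eqref{eq:G}, therefore,
\begin{equation*}
    \Big(\sum_{n\in S}\sqrt{h_n}\Big)^2\le\frac{G_S^2}{F}\le2G_S.
\end{equation*}
For $n\notin S$, either $q_n=1$, or else $g_n\le\delta\le F$ and hence $h_n\le q_n^2g_n$. In both cases, $(1-q_n)h_n/q_n\le q_ng_n$. Summing up, $D\le2G_S+(G-G_S)=G+G_S$, and the lemma gives
\begin{equation*}
    C\le\tfrac12\log(1+G-G_S)+\tfrac12\log(1+G+G_S)\le\log(1+G).
\end{equation*}
With \eqref{eq:G}, this proves \eqref{eq:general}.

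Now let $R\defeq\sup_\delta R_\delta>0$. If $R\le1/2$, take $\delta=2R$. Then $R_\delta\le\delta/2$, so $F=\delta$, and \eqref{eq:general} gives $C\le\log(1+4R)\le4R/\ln(2)$. If $R>1/2$, take $\delta=1$. Then $R_1\le R$ implies $F\le2^{2R}-1$, and \eqref{eq:general} gives $C\le2R+1\le4R\le4R/\ln(2)$.
\hfill\IEEEQED

\section{Conclusion}
\label{sec:conclusion}

Drawing the cut at random after the code is fixed reduces the converse for the Gaussian diamond network to computing the variance of a sampling estimator. This gives a short proof that bursty amplify-and-forward is within $1$ bit and a factor $4.33$ of capacity for symmetric networks, and it gives a factor $5.78$ for arbitrary gains. We have not tried to optimize these constants. Our argument does not decide whether some other scheme attains an additive gap independent of $N$ in asymmetric networks.

\end{document}
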